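\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ti}{\mathsf{t}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pb}{\overline{\Pi}}
\newcommand{\eps}{\varepsilon}

\title{Persistence exponents of subdiffusive processes\\ below a fluctuating L\'evy boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X_t=X_{\ell_t}$ be a L\'evy process run with the inverse $\ell$ of an independent subordinator, and let
\[
T_a=\inf\{t>0;\ \X_t>a+b_t\},
\]
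where the boundary $b$ is a third independent L\'evy process, free to move in both directions. When the three processes lie in stable domains of attraction, we prove that $\P(T_a>t)$ is regularly varying and we compute its index. If $\X$ and $b$ spread at the same rate, the index is not a positivity parameter. It varies continuously with their relative amplitude $c$ and solves an explicit equation in the double sine function. For a symmetric process with a clock of index $\alpha$ and a diffusive boundary, the persistence exponent is $\frac{\alpha}{2}+\frac1{2\pi}\arcsin\frac{\sin\pi\alpha}{1+c}$. In another regime, $\X$ vanishes in the scaling limit and still determines the exponent. The proof rests on a general persistence theorem for processes with regenerative increments, which requires neither monotone excursions nor a rate of convergence.
\end{abstract}

\noindent\textbf{AMS 2020 subject classifications:} Primary: 60K15, 60G51. Secondary: 60G52, 60G18, 60J05.

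\section{Introduction and main results}\label{sec:intro}

A particle that is repeatedly trapped for long random periods is commonly modelled by a L\'evy process whose clock is the inverse of a subordinator. These subdiffusive processes are the scaling limits of continuous-time random walks with heavy-tailed waiting times \cite{MS}, and they include the compound fractional Poisson processes of risk theory. They are not Markov, so classical fluctuation theory does not apply to them directly.

The basic quantity attached to a first passage time of such a process is its persistence exponent, that is, the rate of polynomial decay of the survival probability; see \cite{AS} for a survey. For a L\'evy process and a fixed level, it is the limiting positivity parameter, by Rogozin's theorem \cite{Rog}, and it is insensitive to slowly moving deterministic boundaries \cite{AKS}. For a subdiffusive process and a fixed level, one can condition on the clock \cite{APT,LPS}. Stochastic boundaries were taken up by Constantinescu, Loeffen and Patie \cite{CLP}, who characterized the law of the passage time when the boundary is a subordinator. Their argument uses that a receding boundary cannot reach a trapped particle. The passage then occurs at a regeneration time, and the problem reduces to a Wiener--Hopf factorization. Their persistence results concern a fixed level.

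The purpose of this paper is to solve the persistence problem when the boundary fluctuates, and can therefore catch the particle in a trap. Let $X$ and $b$ be L\'evy processes and let $k$ be a subordinator with Laplace exponent $\phi$ which is not compound Poisson. The three processes are independent and start from $0$. We set
\begin{equation}\label{eq:model}
\ell_t=\inf\{v>0;\ k_v>t\},\qquad Y_t=X_{\ell_t}-b_t,\qquad T_a=\inf\{t>0;\ Y_t>a\}.
\end{equation}
Theorem \ref{thm:main} shows that the tail of $T_a$ is regularly varying and gives its index for all relative speeds of the particle and the boundary. When the speeds are comparable, the index was to our knowledge unknown even for exactly stable processes.

The closest general result is due to Berger, B\'ethencourt and Tardif \cite{BBT}. They obtain exact persistence asymptotics for additive functionals of a Markov process with a recurrent point, under assumptions that make the functional monotone on each excursion. This again leads to a Wiener--Hopf factorization, and their exponent is the index of the inverse local time multiplied by a positivity parameter. Theorem \ref{thm:gen} dispenses with monotone excursions, and Theorem \ref{thm:main} shows that the product formula then fails. Oscillations inside a cycle also appear in the theory of perturbed random walks and regenerative processes \cite{Iks,AF}, mainly for walks with a drift.

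\bigskip
\noindent\textbf{Standing assumptions.} We call a L\'evy process $(\beta,\rho)$-stable if its characteristic function at time $1$ is $\exp(-|z|^\beta e^{i\pi\beta(1/2-\rho)\operatorname{sgn}z})$, where $\beta\in(0,2]$, $\rho\in(0,1)$ and $\beta\rho,\beta(1-\rho)\le1$. These are, up to scale, the non-monotone strictly stable processes, and $\rho$ is the probability of being positive. Write $N(t)=1/\phi(1/t)$. We assume the following.
\begin{itemize}
\item[(A1)] $\phi$ is regularly varying at $0$ with index $\alpha\in(0,1)$.
\item[(A2)] As $t\to\infty$, $X_t/g_X(t)\to X_1^*$ and $b_t/g_b(t)\to b^*_1$ in law, where $X^*$ is $(\beta,\rho)$-stable and $-b^*$ is $(\gamma,\nu)$-stable.
\item[(A3)] The limit $c=\lim_{t\to\infty}\big(g_X(N(t))/g_b(t)\big)^\beta$ exists in $[0,\infty]$.
\end{itemize}
The functions $g_X,g_b$ are regularly varying with indices $1/\beta$ and $1/\gamma$, and we take them to be continuous increasing bijections from $[0,\infty)$ onto $[1,\infty)$. The number $c$ compares the displacement of the particle with that of the boundary. Condition (A3) is automatic unless $\beta=\alpha\gamma$, since $c=\infty$ if $\beta<\alpha\gamma$ and $c=0$ if $\beta>\alpha\gamma$. We put $g=g_b$ if $c<\infty$ and $g=g_X\circ N$ if $c=\infty$, so that $g$ has index $H=\max(1/\gamma,\alpha/\beta)$. Finally, $\Pi$ is the L\'evy measure of $X$ and $\Pb(y)=\Pi((-\infty,-y))$.

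\bigskip
\noindent\textbf{The double sine function.} Let $S_2$ be the double sine function with periods $1$ and $\gamma$, see \cite{KK}. It is the meromorphic continuation of
\[
S_2(z)=\exp\int_0^\infty\left(\frac{\sinh\big((z-\frac{1+\gamma}2)t\big)}{2\sinh(t/2)\sinh(\gamma t/2)}-\frac{2z-1-\gamma}{\gamma t}\right)\frac{dt}{t},\qquad 0<\Re z<1+\gamma,
\]
it vanishes at $0$, and it satisfies
\begin{equation}\label{eq:S2}
S_2(z)=2\sin(\pi z/\gamma)\,S_2(z+1)=2\sin(\pi z)\,S_2(z+\gamma).
\end{equation}
Let $\cT_b=\inf\{t>0;\ b_t^*<-1\}$. Kuznetsov's formula for the Mellin transform of a stable supremum \cite[Theorem 8]{Kuz}, written in terms of $S_2$, states that
\begin{equation}\label{eq:m}
m(z):=\E[\cT_b^{\,z}]=\sqrt\gamma\,S_2(\gamma\nu)\,\frac{\Gamma(1+z)\,S_2(\gamma-\gamma z)}{\Gamma(1+\gamma z)\,S_2(\gamma\nu-\gamma z)},\qquad -1<\Re z<\nu .
\end{equation}
The cases $\gamma=2$ and $\gamma=1$, $\nu\ne1/2$, which are left out in \cite{Kuz}, follow because the law of $\cT_b$ is continuous in $(\gamma,\nu)$.

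\bigskip
We now state the two theorems. Section \ref{sec:ex} gives examples with elementary formulas, and Section \ref{sec:proofs} contains the proofs.

\subsection{The persistence exponent}

\begin{theo}\label{thm:main}
Assume (A1)--(A3).
\begin{enumerate}
\item[(1)] For every $a>0$, the function $t\mapsto\P(T_a>t)$ is regularly varying at infinity with index $-\theta$, where
\[
\theta=\begin{cases}\alpha\rho&\text{if }c=\infty,\\ p/\gamma&\text{if }0<c<\infty,\\ \min(\nu,\beta/\gamma)&\text{if }c=0.\end{cases}
\]
In the second case $\beta=\alpha\gamma$, and $p$ is the unique solution in $(0,\beta)$ of
\begin{equation}\label{eq:root}
2c\,\sin\big(\pi(\beta\rho-p)\big)+\frac{S_2(\gamma\nu-p)\,S_2(\beta-p)}{S_2(\gamma-p)\,S_2(\gamma\nu+\beta-p)}=0 .
\end{equation}
\item[(2)] If $c>0$ or $\beta>\gamma\nu$, there are a constant $C\in(0,\infty)$ and a positive non-decreasing function $V$ on $(0,\infty)$, regularly varying with index $\theta/H$, such that
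\[
\P(T_a>t)\sim C\,\frac{V(a)}{V(g(t))}\qquad\text{as }t\to\infty .
\]
This holds for fixed $a>0$, and also when $a\to\infty$ with $a=o(g(t))$.
\item[(3)] If $\alpha\gamma<\beta<\gamma\nu$, then $\E[\ell_{T_a}]<\infty$ and, for every $a>0$,
\[
\P(T_a>t)\sim m(\beta/\gamma)\,\E[\ell_{T_a}]\,\Pb(g_b(t))\qquad\text{as }t\to\infty .
\]
\end{enumerate}
\end{theo}

\begin{rem}\label{rem:interp}
Let $\beta=\alpha\gamma$ and $\beta\rho\neq\gamma\nu$. As $c$ runs over $(0,\infty)$, the exponent $\theta$ moves continuously and strictly monotonically from $\min(\nu,\alpha)$ to $\alpha\rho$; see the proof of Lemma \ref{lem:exponent}. Merely rescaling the boundary therefore changes the exponent. Exponents depending on a coupling constant are known for obliquely reflected Brownian motion \cite{VW}, and for the boundary decay of harmonic functions of jump processes with critical killing \cite{KSV}. Here the traps supply a killing of critical size.
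\end{rem}

\begin{rem}
In item (3) the rescaled particle converges to zero, yet $\theta$ is smaller than the exponent $\nu$ of the boundary alone. The asymptotic comes from one early jump of the particle away from the boundary. Two borderline situations are covered by item (1) only, namely $c=0$ with $\beta=\gamma\nu$ or with $\beta=\alpha\gamma<\gamma\nu$. In these cases we do not identify the dependence on $a$.
\end{rem}

\subsection{Processes with regenerative increments}

Let now $Y$ be any real c\`adl\`ag process with $Y_0=0$ and regenerative increments, that is, a cumulative process in the sense of Smith \cite{Smith}. This means that there are finite random times $0=\tau_0<\tau_1<\cdots$ such that the cycles $(Y_{\tau_j+t}-Y_{\tau_j})_{0\le t\le\tau_{j+1}-\tau_j}$, together with their lengths, are i.i.d. The process in \eqref{eq:model} is of this kind with $\tau_j=k_j$. So are additive functionals of Markov processes with a recurrent point. We write
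\[
Z_j=Y_{\tau_j},\qquad M_j=\sup_{t\le\tau_j}Y_t,\qquad T_w=\inf\{t>0;\ Y_t>w\}.
\]
Let $g:[0,\infty)\to[1,\infty)$ be a continuous increasing bijection, regularly varying with index $H>0$, and let $\ti=g^{-1}$. Let $n(w)\geq1$ be a non-decreasing integer-valued function, to be thought of as the number of cycles needed to move by a distance $w$. Set
\[
\varsigma_w=\tau_{n(w)}\wedge T_w,\qquad B_w=(w-Z_{n(w)})\,\I_{\{M_{n(w)}\le w\}}+g(\varsigma_w).
\]
Consider the following hypotheses, as $w\to\infty$.
\begin{itemize}
\item[(H1)] $(Z_{n(w)},M_{n(w)})/w\to(Z,M)$ and $T_w/\ti(w)\to\cT$ in law, where $Z$ has a density, $\P(M=1)=0<\P(M>1)$ and $\P(\cT>0)>0$.
\item[(H2)] $\E[(1-Z)^p;\,M<1]=1$ for some $p\in(0,1/H)$.
\item[(H3)] $\E[B_w^s]=O(w^s)$ for some $s>p$.
\end{itemize}

\begin{theo}\label{thm:gen}
Assume (H1)--(H3) and put $\theta=Hp$. Then $C=\lim_{t\to\infty}t^\theta\P(\cT>t)$ exists in $(0,\infty)$. There is a non-decreasing function $V:[0,\infty)\to[0,\infty)$, regularly varying with index $p$, such that $V(a)=\E[V(a-Z_1);\,M_1\le a]$ and
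\[
\lim_{t\to\infty}V(g(t))\,\P(T_a>t)=C\,V(a),\qquad a\ge0 .
\]
Moreover, for some $a_0$, we have $\P(T_a>t)\sim C\,V(a)/V(g(t))$ whenever $a_0\le a=o(g(t))$.
\end{theo}

\begin{rem}
Suppose that $Y$ is monotone on its excursions and has a $(\beta,\rho)$-stable limit in local time, with an inverse local time of index $\alpha$. Then $M$ is the supremum of that stable process, so $p=\beta\rho$ and $\theta=\alpha\rho$, which is the exponent of \cite{BBT}.
\end{rem}

\begin{rem}
Hypothesis (H2) is a Cram\'er condition as in Kesten \cite{Kesten} and Goldie \cite{Goldie}, for a chain that is only asymptotically multiplicative; see \cite{BK} for scaling limits of such chains. The tail results for asymptotically homogeneous chains in \cite{Kor} assume an integrable rate of convergence, which a domain of attraction does not provide. We replace the rate by monotonicity in the starting point and Deny's theorem \cite{Deny}. Power functions serve as Lyapunov functions in the usual way \cite{MPW}.
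\end{rem}

\section{Examples}\label{sec:ex}

\subsection{Diffusive boundaries}

Let $b$ be any centred L\'evy process with $\E[b_1^2]=2$, so that $(\gamma,\nu)=(2,1/2)$. Suppose that $\phi(q)\sim q^\alpha$ as $q\downarrow0$, and that (A2) holds with $g_X(t)\sim(c_0t)^{1/\beta}$. For instance, $X_\ell$ may be a compound fractional Poisson process with symmetric Pareto jumps. Theorem \ref{thm:main} gives $\theta=\alpha\rho$ if $\beta<2\alpha$, and $\theta=\frac12\min(\beta,1)$ if $\beta>2\alpha$.

If $\beta=2\alpha$, then $c=c_0$. By \eqref{eq:S2}, equation \eqref{eq:root} becomes
\[
c\sin\big(\pi(2\alpha\rho-p)\big)+\sin\big(\pi(\alpha-p)\big)+\sin(\pi\alpha)=0 .
\]
With $\omega=e^{i\pi\alpha}+c\,e^{2i\pi\alpha\rho}$, its first positive root yields
\[
\theta=\frac1{2\pi}\Big(\arg\omega+\arcsin\frac{\sin\pi\alpha}{|\omega|}\Big).
\]
For $\rho=1/2$ this is
\begin{equation}\label{eq:arcsin}
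\theta=\frac\alpha2+\frac1{2\pi}\arcsin\frac{\sin\pi\alpha}{1+c}.
\end{equation}
Watching $Y$ only at its regeneration times would predict $\alpha/2$. The second term in \eqref{eq:arcsin} is the contribution of the traps.

For $\alpha=1/2$ and $c=1$ we get $\theta=1/3$, which can be checked by hand. In the scaling limit, the traps are excursions of a planar Brownian motion in the upper half-plane, during which the boundary is felt. The jumps of $X^*$ are excursions in the lower half-plane, during which it is not. The particle thus survives while the Brownian motion stays in a wedge of opening $3\pi/2$, and $p=2/3$ is the degree of the positive harmonic function of that wedge.

\subsection{Cauchy-type processes and stable boundaries}

Let $\gamma\in(1,2]$, $\alpha=1/\gamma$, $\beta=1$ and $0<c<\infty$. The double sine function again drops out, and $\theta$ is the unique root in $(0,1/\gamma)$ of
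\[
c\,\frac{\sin(\pi(\rho-\gamma\theta))}{\sin(\pi\gamma\theta)}+\frac{\sin(\pi(\nu-\theta))}{\sin(\pi\theta)}=0 .
\]
In the symmetric case this reads $c\cot(\pi\gamma\theta)+\cot(\pi\theta)=0$.

\section{Proofs}\label{sec:proofs}

We write $f_1\lesssim f_2$ when $f_1$ is at most a constant multiple of $f_2$. Potter's bounds and the Abelian and Tauberian theorems of Karamata are used in the form given in \cite[Chapter 1]{BGT}.

\subsection{Proof of Theorem \ref{thm:gen}}\label{sec:gen}

Let $\Lambda(s)=\E[(1-Z)^s;\,M<1]$. This function is convex and $\Lambda(0)<1=\Lambda(p)$. Hence $\Lambda<1$ on $[0,p)$ and $\Lambda>1$ on $(p,\infty)$.

Fix a large $w_0\geq2$ with $\inf_{w\ge w_0}\P(M_{n(w)}>w)>0$, and redefine $n(w)=n(w_0)$ for $0\le w<w_0$. The infimum is then positive over all $w\ge0$, and $B_w\le B_{w_0}$ for $w\le w_0$. We follow the distance to the level along blocks of cycles, a block started at distance $w$ consisting of $n(w)$ cycles. This gives a Markov chain $(W_j)$ on $[0,\infty)\cup\{\partial\}$ with kernel
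\[
Qf(w)=\E\big[f(w-Z_{n(w)});\,M_{n(w)}\le w\big].
\]
Its law from $a$ is $\P_a$. Functions vanish at the cemetery $\partial$, and inequalities involving $\partial$ are regarded as false.

For $0\le a\le R$, let $\sigma$ be the first $j$ with $W_j\notin[0,R]$, and put $\h(a,R)=\P_a(W_\sigma>R)$. The chain is killed at each step with probability bounded below, so $\E_a[\sigma]$ is bounded uniformly in $a$ and $R$. If $f\geq0$ and both $f$ and $Qf$ are bounded on $[0,R]$, Dynkin's formula gives
\begin{equation}\label{eq:dynkin}
f(a)=\E_a[f(W_\sigma)]+\E_a\sum_{j<\sigma}(f-Qf)(W_j).
\end{equation}

\begin{lem}\label{lem:green}
Assume only (H1) and (H2), and let $s>p$. Then, for $0\le a\le R$,
\[
\E_a\sum_{j<\sigma}(1+W_j)^s\lesssim R^s\,\h(a,R)+1 .
\]
\end{lem}

\begin{proof}
Choose $K\ge1$ and $\delta>0$ with $\E[((1-Z)\wedge K)^s;\,M<1]>1+\delta$, and let $f(w)=(w\wedge KR)^s$. By (H1) there is $w'$, independent of $R$, such that
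\[
Qf(w)\ge\E_w[(W_1\wedge Kw)^s]\ge(1+\delta)w^s,\qquad w'\le w\le R .
\]
So $Qf(w)-f(w)\ge\delta w^s-(1+\delta)w'^s$ on all of $[0,R]$. Apply \eqref{eq:dynkin}, using $\E_a[f(W_\sigma)]\le(KR)^s\h(a,R)$ and the bound on $\E_a[\sigma]$.
\end{proof}

For $x\geq2$ define
\[
v_x(w)=\E\big[1-e^{-T_w/\ti(x)}\big],\qquad U(y)=\E\big[1-e^{-y^{1/H}\cT}\big].
\]
By (H1), $v_x(xy)\to U(y)>0$ for each $y>0$. Splitting $T_w$ at the end of the first block, we get
\begin{equation}\label{eq:split}
v_x(w)=\E_w\big[1-e^{-\varsigma_w/\ti(x)}+e^{-\varsigma_w/\ti(x)}v_x(W_1)\big].
\end{equation}
For $s<1/H$, Potter's bounds give $1\wedge(t/\ti(x))\lesssim1\wedge(g(t)/x)^s$ for all $t\geq0$. Hence
\begin{equation}\label{eq:source}
0\le v_x(w)-Qv_x(w)\le\E\big[1\wedge(\varsigma_w/\ti(x))\big]\lesssim\E\big[1\wedge(B_w/x)^s\big].
\end{equation}

From now on in this subsection we also assume (H3). By Jensen's inequality we may take $s<1/H$ there. Fix $r\in(p,s)$. The term $j=0$ in Lemma \ref{lem:green}, applied with the exponent $r$, provides $a_0\geq 1$ such that
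\begin{equation}\label{eq:hlower}
\h(a,R)\gtrsim(a/R)^{r},\qquad a_0\le a\le R .
\end{equation}
Call $f:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is non-decreasing and $Qf\le f$. For such $f$, optional stopping and \eqref{eq:hlower} give
\begin{equation}\label{eq:potter}
f(a)\ge\h(a,R)f(R)\gtrsim(a/R)^{r}f(R),\qquad a_0\le a\le R,
\end{equation}
with a constant independent of $f$. The functions $v_x$ are admissible. Thus, for large $x$,
\begin{equation}\label{eq:vx}
v_x(R)\gtrsim(R/x)^{r}\quad(a_0\le R\le x),\qquad v_x(w)-Qv_x(w)\lesssim\big((1+w)/x\big)^s\quad(w\ge0).
\end{equation}

\begin{lem}\label{lem:liouville}
Let $f_i$ be admissible, $R_i\to\infty$ and $f_i(R_i)>0$. Suppose that $(f_i-Qf_i)(R_iy)=o(f_i(R_i))$ for every $y>0$. Then $f_i(R_iy)/f_i(R_i)\to y^p$ locally uniformly in $y>0$.
\end{lem}

\begin{proof}
By \eqref{eq:potter}, the non-decreasing functions $F_i(y)=f_i(R_iy)/f_i(R_i)$ satisfy $F_i(y)\lesssim(1+y)^r$. By Helly's theorem, every subsequence has a further subsequence converging pointwise to a non-decreasing $F$ with $F(1)=1$. For $y>0$ and $w=R_iy$ we have
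\[
F_i(y)=\E\big[F_i\big(y(1-Z_{n(w)}/w)\big);\,M_{n(w)}\le w\big]+o(1).
\]
The integrands are uniformly integrable by (H3), because $r<s$. The variable $y(1-Z)$ a.s.\ avoids the discontinuities of $F$, and $\P(M=1)=0$. Therefore
\begin{equation}\label{eq:icfe}
F(y)=\E[F(y(1-Z));\,M<1],\qquad y>0 .
\end{equation}
In the variable $\log y$ this is a convolution equation with an absolutely continuous kernel. Deny's theorem \cite{Deny} states that a non-negative locally integrable solution is a.e.\ a non-negative combination of the powers $y^z$ with $z\in\R$ and $\Lambda(z)=1$. By \eqref{eq:icfe}, the equality then holds everywhere. Apart from $p$, there is at most one such $z$, and it is negative. As $F$ is bounded near $0$ and $F(1)=1$, we get $F(y)=y^p$. Monotonicity makes the convergence locally uniform.
\end{proof}

\noindent\emph{The function $V$.} By \eqref{eq:potter}, $v_x(w)/v_x(a_0)\lesssim(1+w)^r$. Let $V$ be a pointwise limit of $v_x/v_x(a_0)$ along a sequence $x\to\infty$. By \eqref{eq:vx}, (H3) and dominated convergence, $QV=V$. Lemma \ref{lem:liouville} then shows that $V$ is regularly varying with index $p$.

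Let $Q_1$ be the kernel corresponding to a single cycle. The analogue of \eqref{eq:split} for one cycle and Fatou's lemma give $Q_1V\le V$. Hence $V(w)=Q_1^{n(w)}V(w)\le Q_1V(w)\le V(w)$, so $V=Q_1V$.

\medskip
\noindent\emph{Comparison of $v_x$ with $V$.} Let $f$ be either $V$ or $v_x$, and let $a_0\le a\le R\le x$ and $K\ge1$. We claim that
\begin{equation}\label{eq:compare}
0\le f(a)-\E_a[f(W_\sigma);\,W_\sigma\le KR]\lesssim\big(K^{r-s}+(R/x)^{s-r}\big)f(a).
\end{equation}
By (H3), Lemma \ref{lem:green} and \eqref{eq:hlower},
\[
\E_a[W_\sigma^s]\lesssim\E_a\sum_{j<\sigma}(1+W_j)^s\lesssim R^s\,\h(a,R).
\]
Using \eqref{eq:potter} twice, we obtain
\[
\E_a[f(W_\sigma);\,W_\sigma>KR]\lesssim K^{r-s}f(R)\,\h(a,R)\le K^{r-s}f(a).
\]
The sum in \eqref{eq:dynkin} vanishes for $f=V$. For $f=v_x$, by \eqref{eq:vx}, it is at most a constant times
\[
(R/x)^s\,\h(a,R)\lesssim(R/x)^{s-r}v_x(R)\,\h(a,R)\le(R/x)^{s-r}v_x(a).
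\]
This proves \eqref{eq:compare}.

Now let $R\to\infty$ and $R/x\to0$. By \eqref{eq:vx}, Lemma \ref{lem:liouville} applies to both choices of $f$. Hence $f(W_\sigma)=(1+o(1))f(R)(W_\sigma/R)^p$ uniformly on $\{R<W_\sigma\le KR\}$. Since $K$ is arbitrary, \eqref{eq:compare} yields
\begin{equation}\label{eq:ratio}
\sup_{a_0\le a\le R}\left|\frac{v_x(a)}{V(a)}\,\frac{V(R)}{v_x(R)}-1\right|\longrightarrow0\qquad\text{as }R\to\infty,\ R/x\to0 .
\end{equation}
Take $R=\eps x$ and note that $v_x(R)V(x)/V(R)\to\eps^{-p}U(\eps)\in(0,\infty)$ as $x\to\infty$. By \eqref{eq:ratio}, the upper and lower limits of $v_x(a_0)V(x)/V(a_0)$ both differ from $\eps^{-p}U(\eps)$ by a factor that tends to $1$ as $\eps\downarrow0$. They are therefore equal to one number $C_0\in(0,\infty)$, and
\begin{equation}\label{eq:laplace}
U(\eps)\sim C_0\,\eps^p\quad(\eps\downarrow0),\qquad v_x(a)\sim C_0\frac{V(a)}{V(x)}\quad(a_0\le a=o(x)).
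\end{equation}
For $a<a_0$, apply \eqref{eq:dynkin} with $R=a_0$ to $v_x$ and multiply by $V(x)$. The sum contributes $O(x^{-s}V(x))=o(1)$. By \eqref{eq:potter} and dominated convergence, $V(x)v_x(a)\to C_0\E_a[V(W_\sigma)]=C_0V(a)$.

\medskip
\noindent\emph{Conclusion.} For $\lambda>0$,
\[
\int_0^\infty e^{-\lambda y}\,\P(T_a>ty)\,dy=\lambda^{-1}v_{g(t/\lambda)}(a).
\]
If $a_0\le a=o(g(t))$, the right-hand side is asymptotic to $C_0\lambda^{\theta-1}V(a)/V(g(t))$, and $\theta<1$. The continuity theorem for Laplace transforms and the monotonicity of $y\mapsto\P(T_a>ty)$ give the stated asymptotic, with $C=C_0/\Gamma(1-\theta)$. The same argument applies to fixed $a<a_0$. Applied to the first relation in \eqref{eq:laplace}, it gives $\P(\cT>t)\sim Ct^{-\theta}$. \qed

\subsection{The scaling limit and its exponent}\label{sec:limit}

We return to the model \eqref{eq:model}, with $\tau_j=k_j$, with $g$ as in the standing assumptions, and with $\ti=g^{-1}$. Let $k^*$ be a subordinator with Laplace exponent $q^\alpha$ and L\'evy measure $\mu^*(dt)=\alpha t^{-1-\alpha}dt/\Gamma(1-\alpha)$, and let $\ell^*$ be its inverse. Take $X^*,b^*,k^*$ independent and set
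\[
Y^*_t=c^{1/\beta}X^*_{\ell^*_t}-b^*_t\quad\text{if }c<\infty,\qquad Y^*_t=X^*_{\ell_t^*}\quad\text{if }c=\infty .
\]
For $u>0$ put $Z=Y^*_{k^*_u}$ and $M=\sup_{t\le k^*_u}Y^*_t$. By self-similarity, $\P(M=1)=0$ for all but countably many $u$. We fix such a $u$ and let
\[
n(w)=1+\lfloor uN(\ti(w))\rfloor .
\]

\begin{lem}\label{lem:H1}
Hypothesis (H1) holds with $\cT=\inf\{t>0;\ Y_t^*>1\}$. Moreover, $k_{n(w)}/\ti(w)$ and $\sup_{t\le k_{n(w)}}|Y_t|/w$ converge in law to finite variables.
\end{lem}

\begin{proof}
Write $N_w=N(\ti(w))$ and
\[
X^w_v=X_{N_wv}/w,\qquad k^w_v=k_{N_wv}/\ti(w),\qquad b^w_t=b_{\ti(w)t}/w .
\]
Then $Y_{\ti(w)t}/w=X^w(\ell^w_t)-b^w_t$, where $\ell^w$ is the inverse of $k^w$. By (A1)--(A3), the three independent L\'evy processes $X^w,k^w,b^w$ converge in the $J_1$ topology to the three ingredients of $Y^*$, one of which may be zero. We may assume that the convergence is almost sure.

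Up to an arbitrarily small uniform error on a compact interval, $X^w$ is a step function whose values and jump times $v_i^w$ converge. The limits $v_i$ can be taken to be distinct continuity points of $k^*$, because $X^*$ and $k^*$ have no common jumps. Composition with $\ell^w$ moves the jump times to $k^w_{v_i^w-}$, and these converge to the distinct points $k^*_{v_i}$. Thus $X^w\circ\ell^w$ converges in $J_1$. Its limit has no common jumps with $b^*$, so $Y_{\ti(w)\,\cdot}/w\to Y^*$ in $J_1$.

Also $k_{n(w)}/\ti(w)\to k^*_u$, which is a.s.\ a continuity point of $Y^*$. This gives the convergence of the endpoint and of the suprema. The passage time converges because $\P(\sup_{t'\le t}Y^*_{t'}=1)=0$ for all but countably many $t$, again by self-similarity. Finally, $\cT>0$ by right-continuity, and $Z$ is a stable variable with a density and full support.
\end{proof}

\begin{lem}\label{lem:exponent}
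Hypothesis (H2) holds with $p=\beta\rho$ if $c=\infty$, and with $p=\gamma\nu$ if $c=0$. If $0<c<\infty$, equation \eqref{eq:root} has exactly one solution $p\in(0,\beta)$, and (H2) holds with this $p$.
\end{lem}

\begin{proof}
The function $w^{\beta\rho}$ is invariant for $w-X^*$ killed on leaving $(0,\infty)$, and $w^{\gamma\nu}$ is invariant for $w+b^*$ killed in the same way \cite[Chapter 5]{KP}. This settles $c=\infty$, and also $c=0$ after conditioning on $k^*_u$. Let now $0<c<\infty$, so that $\beta=\alpha\gamma<2$.

\emph{Step 1: the generator on powers.} The process $D_v=1-Y^*_{k_v^*}=1-c^{1/\beta}X_v^*+b^*_{k^*_v}$ is $\beta$-stable and starts from $1$. To each jump time $v$ of $k^*$ attach the path
\[
e_v=\big(b^*_{k^*_{v-}+t}-b^*_{k^*_{v-}}\big)_{0\le t\le\Delta k_v^*}.
\]
These paths form a Poisson point process, independent of $X^*$. Its intensity is the law of $b^*$ run for a duration distributed according to $\mu^*$. During the corresponding trap, $1-Y^*$ follows $D_{v-}+e_v$. Let $\zeta$ be the first $v$ with $D_{v-}+\inf e_v\le0$, and let $\zeta_\eps$ be the first $v$ with $D_v\le\eps$. For $s\in(0,\beta)$, It\^o's formula and the compensation formula show that
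\begin{equation}\label{eq:ito}
(D_v)_+^s\,\I_{\{v<\zeta\}}-\big(c\kappa_X(s)+\kappa_b(s)\big)\int_0^{v\wedge\zeta}D_{v'}^{\,s-\beta}\,dv',
\end{equation}
stopped at $\zeta_\eps$, is a local martingale. Here $\kappa_X(s)$ is the generator of $-X^*$ applied to $w_+^s$ at $w=1$, namely \cite[Chapter 5]{KP}
\[
\kappa_X(s)=-\pi^{-1}\Gamma(1+s)\Gamma(\beta-s)\sin\big(\pi(\beta\rho-s)\big).
\]
The term $\kappa_b(s)$ is the generator of $b^*_{k^*}$ applied to the same function, minus the contribution of the traps that kill:
\[
\kappa_b(s)=\int_0^\infty\Big(\E\big[(1+b_t^*)^s;\,t<\cT_b\big]-1\Big)\,\mu^*(dt).
\]
The bracket is $O(t)$ at $0$ and $O(t^{\Re s/\gamma})$ at infinity, so $\kappa_b$ is analytic for $0<\Re s<\beta$.

\emph{Step 2: computation of $\kappa_b$.} For $0<z<\min(\alpha,\nu)$, the Markov property and scaling give
\[
m(z)\,\E\big[(1+b^*_t)^{\gamma z};\,t<\cT_b\big]=\E\big[(\cT_b-t)_+^z\big].
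\]
For every $T>0$, an integration by parts and a beta integral give
\[
\int_0^\infty\big(T^z-(T-t)_+^z\big)\,\mu^*(dt)=\frac{\Gamma(1+z)}{\Gamma(1+z-\alpha)}\,T^{z-\alpha}.
\]
By Tonelli's theorem,
\[
\kappa_b(\gamma z)=-\frac{\Gamma(1+z)}{\Gamma(1+z-\alpha)}\,\frac{m(z-\alpha)}{m(z)} .
\]
Insert \eqref{eq:m}, then use \eqref{eq:S2} and the reflection formula. With $s=\gamma z$ this yields
\begin{align*}
\kappa_b(s)&=-\frac{\Gamma(1+s)}{\Gamma(1+s-\beta)}\,\frac{S_2(\gamma\nu-s)\,S_2(\gamma+\beta-s)}{S_2(\gamma-s)\,S_2(\gamma\nu+\beta-s)}\\
&=-\frac{\Gamma(1+s)\Gamma(\beta-s)}{2\pi}\,\frac{S_2(\gamma\nu-s)\,S_2(\beta-s)}{S_2(\gamma-s)\,S_2(\gamma\nu+\beta-s)} .
\end{align*}
By analyticity the identity extends to $s\in(0,\beta)$. So the zeros of $c\kappa_X+\kappa_b$ in $(0,\beta)$ are the solutions of \eqref{eq:root}.

\emph{Step 3: the root.} The function $S_2$ is positive on $(0,1+\gamma)$ and, by \eqref{eq:S2}, negative on $(-\min(1,\gamma),0)$. For $p\in(0,\beta)$, the first term of \eqref{eq:root} therefore has the sign of $\beta\rho-p$, and the second has the sign of $\gamma\nu-p$. Their sum is positive near $0$. It is negative near $\beta$ if $\gamma\nu<\beta$. If $\gamma\nu\ge\beta$, then $\beta\le1$ and the sum tends to $-2c\sin(\pi\beta(1-\rho))<0$ as $p\uparrow\beta$. Hence a root $p$ exists.

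For $s=p$, the stopped process \eqref{eq:ito} is dominated on $[0,u]$ by $\sup_{v\le u}|D_v|^p$, which is integrable since $p<\beta$. It follows that
\[
1=\E[D_u^p;\,u<\zeta\wedge\zeta_\eps]+O(\eps^p).
\]
As $\eps\downarrow0$, the event on the right increases to an event that contains $\{M<1\}$ and is contained in $\{M\le1\}$. Thus $\Lambda(p)=1$. Since $\Lambda$ is convex with $\Lambda(0)<1$, the root is unique.

Finally, the two terms of \eqref{eq:root} have opposite signs exactly when $p$ lies strictly between $\beta\rho$ and $\min(\gamma\nu,\beta)$. Solving for $c$ therefore defines a continuous bijection from that interval onto $(0,\infty)$. As the root tends to $\beta\rho$ when $c\to\infty$, Remark \ref{rem:interp} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} when $c>0$ or $\beta>\gamma\nu$}\label{sec:regular}

It remains to check (H3) and the positivity of $V$. By (A2) and Pruitt's inequality \cite{Pruitt},
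\begin{equation}\label{eq:pruitt}
\P\Big(\sup_{v\le t}|X_v|>y\Big)\lesssim\frac{t}{g_X^{-1}(y)}\quad(y>1),\qquad\E\Big[\sup_{v\le t}|X_v|^s\Big]\lesssim g_X(t)^s\quad(s<\beta).
\end{equation}
The same bounds hold for $b$, with $g_b$ and $\gamma$. Since $\P(k_v>t)\lesssim v\phi(1/t)$ and $N\circ\ti$ has index $\alpha/H$, Potter's bounds give
\begin{equation}\label{eq:clock}
\E\big[g(k_{n(w)})^s\big]\lesssim w^s\qquad(s<\alpha/H,\ w\geq2).
\end{equation}
In all cases $g_X(n(w))\lesssim w$ and $g_b\lesssim g$.

If $c>0$, then $\alpha/H=\beta<\gamma$. We have $B_w\le w+|X_{n(w)}|+|b_{k_{n(w)}}|+g(k_{n(w)})$, so \eqref{eq:pruitt} and \eqref{eq:clock} give (H3) for every $s\in(p,\beta)$.

If $c=0$, then $p=\gamma\nu$ may exceed $\alpha/H=\alpha\gamma$, and we must use that long traps are likely to be fatal. Put $\xi_w=\sup_{v\le n(w)}(-X_v)$.

\begin{lem}\label{lem:moment}
Let $c=0$. There is $s\in(\gamma\nu,\gamma)$ such that $\E[B_w^s\mid X]\lesssim(1+w+\xi_w)^s$ for all $w\ge0$.
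\end{lem}

\begin{proof}
Write $\underline b_t=\inf_{t'\le t}b_{t'}$ and $T^b_y=\inf\{t>0;\ b_t<-y\}$. Theorem \ref{thm:gen} applies to the process $-b$ with $\tau_j=j$, $g=g_b$, $n(w)$ of order $\ti(w)$ and $p=\gamma\nu$. Indeed, (H1) and (H2) are checked as above, and (H3) follows from \eqref{eq:pruitt}. This is Rogozin's theorem. Denote the resulting function by $V_b$. For all large $y$ and all $t\geq0$,
\[
V_b(g(t))\,\P(T_y^b>t)\lesssim V_b(y),\qquad\E\big[V_b(y+b_t);\,\underline b_t\ge-y\big]\le V_b(y).
\]
The first bound comes from the uniform part of the theorem. The second comes from the Markov property at time $t$ and Fatou's lemma. For $r<\gamma\nu$, Potter's bounds give $(z/y)^r\lesssim1+V_b(z)/V_b(y)$. Hence, for $y\ge1$ and $t\geq0$,
\begin{equation}\label{eq:rogozin}
g(t)^r\,\P(T_y^b>t)\lesssim y^r,\qquad\E\big[(y+b_t)^r;\,\underline b_t\ge-y\big]\lesssim y^r .
\end{equation}

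Fix $r'\in(\gamma\nu,\gamma)$, and take $r<\gamma\nu$ so close to $\gamma\nu$ that $s=(1-\alpha)r+\alpha r'$ exceeds $\gamma\nu$. H\"older's inequality, \eqref{eq:rogozin} and \eqref{eq:pruitt} give
\begin{equation}\label{eq:holder}
\E\big[(y+b_t)^s;\,\underline b_t\ge-y\big]\lesssim y^s\big(1+g(t)/y\big)^{\alpha r'} .
\end{equation}

It suffices to treat $w\ge w_0$. Condition on $X$, and put $y=w+\xi_w$ and $n=n(w)$. On $[0,k_n]$ we have $w-Y_t\le y+b_t$. Thus $M_n\le w$ forces $\underline b_{k_n}\ge-y$, and $\varsigma_w\le k_n\wedge T_y^b$. Since $\alpha r'<\alpha\gamma$, the estimates \eqref{eq:holder} at $t=k_n$ and \eqref{eq:clock} bound the $s$-th moment of the first term of $B_w$ by a constant times $y^s$. For the second term, independence, \eqref{eq:clock} and \eqref{eq:rogozin} give, for $z\ge1$,
\[
\P\big(g(\varsigma_w)>zy\mid X\big)\le\P\big(g(k_n)>zy\mid X\big)\,\P\big(g(T^b_y)>zy\mid X\big)\lesssim z^{-\alpha r'-r}.
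\]
This is enough, because $s<\alpha r'+r$.
\end{proof}

If $c=0$ and $\beta>\gamma\nu$, Jensen's inequality allows us to decrease $s$ in Lemma \ref{lem:moment} so that $\gamma\nu<s<\beta$. Then \eqref{eq:pruitt} gives (H3).

\begin{lem}\label{lem:positive}
Assume (A1)--(A3). For all $a,K>0$, we have $\P(M_j\le a)>0$ for every $j$, and $\P(M_j\le a,\,Z_j\le-K)>0$ for some $j$.
\end{lem}

\begin{proof}
Let $\overline X$ be the running supremum of $X$, and let $\mathbf e$ be an independent exponential time. By the Wiener--Hopf factorization, $\overline X_{\mathbf e}$ and $\overline X_{\mathbf e}-X_{\mathbf e}$ are independent. The first is at most $a/2$ with positive probability, and the second is unbounded because $X$ is not a subordinator. So, for each $K'>0$, there is $t$ with $\P(\overline X_t\le a/2,\,X_t\le-K')>0$.

Iterating, we see that $\P(\overline X_t\le a/2)>0$ for all $t$, and hence that the time in the previous sentence can be taken to be an integer. In the same way, $\P(\underline b_t\ge-a/2)>0$ for all $t$. The claims follow by independence from $M_j\le\overline X_j-\underline b_{k_j}$ and $Z_j\le X_j-\underline b_{k_j}$.
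\end{proof}

Theorem \ref{thm:gen} now applies. Since $V(a)=\E[V(a-Z_j);\,M_j\le a]$ for all $j$, Lemma \ref{lem:positive} shows that $V(a)>0$ for $a>0$. This proves item (2). Together with Lemma \ref{lem:exponent} and $\theta=Hp$, it proves item (1) when $c>0$ or $\beta>\gamma\nu$. \qed

\subsection{Proof of Theorem \ref{thm:main} when $c=0$ and $\beta\le\gamma\nu$}\label{sec:heavy}

Here $p=\gamma\nu\le1$, $g=g_b$ and $\cT=\cT_b$, and (H3) is not available. We keep the chain $W$ and the functions $v_x,U$ of Section \ref{sec:gen}. We may still use Lemma \ref{lem:green}, \eqref{eq:dynkin}, \eqref{eq:split} and \eqref{eq:source}. By \eqref{eq:laplace} applied to the process $-b$, we have $U(y)\sim C_0y^p$ as $y\downarrow0$. Also $v_x(xy)\to U(y)$ uniformly in $y\ge0$, since these functions are monotone and $U$ increases continuously from $0$ to $1$.

As $\beta\le1$ and $\rho<1$, the process $X^*$ has negative jumps, so $\Pb(y)g_X^{-1}(y)$ has a finite positive limit. Consequently $\Pb$ is regularly varying with index $-\beta$, and $n(w)\Pb(w)\to0$ because $c=0$. By \eqref{eq:pruitt}, $\P(\xi_w>y)\lesssim n(w)\Pb(y)$ for $y\ge1$. Let $s>p$ be as in Lemma \ref{lem:moment}. That lemma and Karamata's theorem give
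\begin{equation}\label{eq:tail}
\E\big[1\wedge(B_w/y)^s\big]\lesssim\big((1+w)/y\big)^s+n(w)\Pb(y),\qquad w\ge0,\ y\ge1 .
\end{equation}

Fix $a>0$ and $\lambda\ge1$. We shall prove that
\begin{equation}\label{eq:goal}
v_{x/\lambda}(a)/v_x(a)\longrightarrow\lambda^\beta\qquad\text{as }x\to\infty .
\end{equation}
Since $\beta/\gamma<1$, item (1) then follows from the Tauberian and monotone density theorems.

Let $0<\eps<\eta<1$ and $R=\eps x$, and write
\[
\h=\h(a,R),\qquad L=\E_a\sum_{j<\sigma}n(W_j).
\]
In the rest of the proof, implicit constants may depend on $a$ and $\lambda$ but not on $x,w,\eps,\eta$. Inequalities are asserted for $x$ large enough, given $\eps$ and $\eta$.

\begin{lem}\label{lem:jump}
We have $\P_a(W_\sigma>y)\gtrsim L\,\Pb(y)$ for all $y\ge R$, and
\begin{equation}\label{eq:green2}
\E_a\sum_{j<\sigma}(1+W_j)^s\lesssim R^s\h .
\end{equation}
\end{lem}

\begin{proof}
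By (H1), (H2) and Lemma \ref{lem:positive}, and because $L\ge n(a)$ and $\E_a[\sigma]$ is bounded,
\begin{equation}\label{eq:alive}
\inf_{w\ge a}\P(M_{n(w)}\le w)>0,\qquad L\lesssim\E_a\sum_{j<\sigma}n(W_j)\I_{\{W_j\ge a\}} .
\end{equation}
Let $a\le w\le R\le y$, and remove from $X$ its jumps below $-y$. At least one such jump occurs in $[0,n(w)]$ with probability comparable to $n(w)\Pb(y)$, and $n(w)\Pb(y)\le n(R)\Pb(R)\to0$. The modified process is independent of these jumps, and by \eqref{eq:alive} it survives the block with probability bounded below. If it survives and such a jump occurs, then the original process survives and $W_1>y$. Hence $\P_w(W_1>y)\gtrsim n(w)\Pb(y)$.

Summing over $j<\sigma$ and using \eqref{eq:alive} proves the first claim. It implies $R^s\h\gtrsim R^s\Pb(R)\to\infty$, so \eqref{eq:green2} follows from Lemma \ref{lem:green}.
\end{proof}

\noindent\emph{The case $\beta=p$.} Put $E_\lambda=\E_a[v_{x/\lambda}(W_\sigma);\,W_\sigma\le\eta x]$. By \eqref{eq:dynkin}, \eqref{eq:source}, \eqref{eq:tail} and \eqref{eq:green2},
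\[
0\le v_{x/\lambda}(a)-E_\lambda\lesssim\eta^{-s}\big(\eps^s\h+L\,\Pb(x)\big).
\]
On the other hand $v_x(a)\ge\E_a[v_x(W_\sigma)]$, and we bound this below in two ways. First, $v_x(a)\ge\h\,v_x(R)\gtrsim\eps^p\h$. Second, by Lemma \ref{lem:jump} and the monotonicity of $v_x$,
\[
v_x(a)\gtrsim L\int_{(R,\infty)}v_x(y)\,\Pi(-dy)\gtrsim L\,\Pb(x)\int_\eps^1U(y)\,y^{-p-1}dy\gtrsim L\,\Pb(x)\log(1/\eps).
\]
Therefore
\[
0\le v_{x/\lambda}(a)-E_\lambda\lesssim\eta^{-s}\Big(\eps^{s-p}+\frac1{\log(1/\eps)}\Big)v_x(a),
\]
and the same holds with $\lambda=1$. As $x\to\infty$, every limit point of $E_\lambda/E_1$ lies between the infimum and the supremum of $U(\lambda y)/U(y)$ over $0<y\le\eta$. Both tend to $\lambda^p$ as $\eta\downarrow0$. Letting $x\to\infty$, then $\eps\downarrow0$, then $\eta\downarrow0$ proves \eqref{eq:goal}.

\medskip
\noindent\emph{The case $\beta<p$.} Fix $r\in(\beta,p)$, so that $r<1$ and $\Lambda(r)<1$.

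\emph{Step 1: we have $\h\lesssim L\,\Pb(R)$.} Let $f(w)=(w\wedge R)^r$. For $1\le w\le R$ and $K\ge1$, integrating the tail bound \eqref{eq:tail} over $[Kw,R]$ gives
\[
Qf(w)-\E_w[(W_1\wedge Kw)^r]\lesssim K^{r-s}w^r+n(w)R^r\Pb(R),
\]
with a constant independent of $K$. By (H1), $\limsup_{w\to\infty}w^{-r}\E_w[(W_1\wedge Kw)^r]\le\Lambda(r)$. Choosing $K$ large, we get $Qf(w)-f(w)\lesssim n(w)R^r\Pb(R)$ for all $w\le R$ above some fixed threshold. Below the threshold the same bound follows from \eqref{eq:tail}, because $R^r\Pb(R)\to\infty$. Now \eqref{eq:dynkin} gives $R^r\h\lesssim a^r+LR^r\Pb(R)$, which proves the claim.

\emph{Step 2: reduction to one block.} Apply \eqref{eq:dynkin} to $v_x\I_{[0,R]}$ and use \eqref{eq:split}. This gives
\begin{equation}\label{eq:sum}
v_x(a)=\E_a\sum_{j<\sigma}\E_{W_j}[G],
\end{equation}
where, under $\P_w$,
\[
G=v_x(W_1)\I_{\{W_1>R\}}+\big(1-e^{-\varsigma_w/\ti(x)}\big)\big(1-v_x(W_1)\big)\in[0,1].
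\]
Fix $w\le R$, write $n=n(w)$, and let $F$ be the event that $X$ has a jump below $-\eta x$ during $[0,n]$.

\emph{Step 3: the contribution of $F^c$.} For $y\ge R$ we have $v_x(y)\lesssim1\wedge(y/x)^p$. Together with the last inequality of \eqref{eq:source}, in its pathwise form, this gives
\[
G\lesssim\min\big(\eps^p(B_w/R)^s,\ (B_w/x)^r\big).
\]
Condition on $X$ and apply Lemma \ref{lem:moment}. Using the first bound when $\xi_w\le1+w$ and the second otherwise, we obtain
\[
\E_w[G\mid X]\lesssim\eps^p\big((1+w)/R\big)^s+(\xi_w/x)^r .
\]
To bound $\xi_w$ on $F^c$, discard the jumps of $X$ above $1$, which can only increase $\xi_w$, and separate the jumps below $-1$. What remains has bounded jumps, and its supremum norm on $[0,n]$ has mean $O(n)$. By the subadditivity of $y\mapsto y^r$ and Karamata's theorem,
\[
\E[\xi_w^r;\,F^c]\lesssim n+n\int_{(1,\eta x]}y^r\,\Pi(-dy)\lesssim n\,(\eta x)^r\,\Pb(\eta x).
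\]
Summing along the chain, and using \eqref{eq:green2} and Step 1, we find
\begin{equation}\label{eq:off}
\E_a\sum_{j<\sigma}\E_{W_j}[G;\,F^c]\lesssim\eps^p\h+\eta^{r-\beta}L\,\Pb(x)\lesssim\big(\eps^{p-\beta}+\eta^{r-\beta}\big)L\,\Pb(x).
\end{equation}

\emph{Step 4: the contribution of $F$.} In this step $\eta$ is fixed, and $o(1)$ denotes a quantity that tends to $0$, uniformly in $w\le R$, as $x\to\infty$ and then $\eps\downarrow0$. Let $Y'$ be built from $X$ without its jumps below $-\eta x$, and let $T'$ be its passage time above $w$.

We have $n\Pb(\eta x)\le n(R)\Pb(R)\to0$. So, up to an event of probability $o(1)\,n\Pb(x)$, on $F$ there is exactly one such jump in $[0,n]$. Given this, its time $J$ is uniform on $[0,n]$, its size $-\Delta$ satisfies $\P(\Delta>y)=\Pb(y)/\Pb(\eta x)$ for $y\ge\eta x$, and $J$, $\Delta$ and $(Y',k)$ are independent.

Let $0<\delta<\eta/2$ and assume $\eps<\eta/2$. By Lemma \ref{lem:H1} at the scale $R=\eps x$, the event
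\[
\Big\{k_n\le\delta\,\ti(x),\ \sup_{t\le k_n}|Y'_t|\le\delta x\Big\}
\]
has probability $1-o(1)$. On this event $Y$ equals $Y'$ before time $k_J$ and is negative on $[k_J,k_n]$. Hence the block is survived if and only if $k_J\le T'$. In that case $W_1>R$ and $|W_1-\Delta|\le(\eps+\delta)x$. The second term of $G$ is at most $\delta$.

Since $\delta$ is arbitrary and $v_x(x\,\cdot)$ converges uniformly to the uniformly continuous function $U$, we obtain
\[
\E_w[G;\,F]=n\Pb(\eta x)\Big(\P(k_J\le T')\,\E[U(\Delta/x)]+o(1)\Big).
\]
Now $n\P(k_J\le T')=\E[n\wedge\ell_{T'}]$. This differs from $\chi(w):=\E[n(w)\wedge\ell_{T_w}]$ by at most $n\P(F)=o(1)\,n$. By the regular variation of $\Pb$,
\begin{equation}\label{eq:on}
\E_w[G;\,F]=\Pb(x)\Big(\chi(w)\int_\eta^\infty U(y)\,\beta y^{-\beta-1}dy+o(1)\,n(w)\Big).
\end{equation}

\emph{Step 5: conclusion.} Let $L'=\E_a\sum_{j<\sigma}\chi(W_j)$. Since $n(w)\P(M_{n(w)}\le w)\le\chi(w)\le n(w)$, \eqref{eq:alive} shows that $L'$ is comparable to $L$. By Tonelli's theorem,
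\[
I:=\int_0^\infty U(y)\,\beta y^{-\beta-1}dy=\Gamma(1-\beta/\gamma)\,m(\beta/\gamma)\in(0,\infty).
\]
Steps 2--4 apply equally to $v_{x/\lambda}$, with the same $R$ and $L'$ and with $U(\lambda\,\cdot)$ in place of $U$. Combining \eqref{eq:sum}, \eqref{eq:off} and \eqref{eq:on}, we get
\begin{equation}\label{eq:final}
\lim_{\eps\downarrow0}\ \limsup_{x\to\infty}\left|\frac{v_{x/\lambda}(a)}{L'\,\Pb(x)}-\lambda^\beta I\right|=0 ,
\end{equation}
where $\eta$ has been sent to $0$ last. Dividing by the case $\lambda=1$ proves \eqref{eq:goal}, and item (1) is established in all cases.

Suppose finally that $\alpha\gamma<\beta<\gamma\nu$, so that $\theta=\beta/\gamma>\alpha$. Take $\alpha'\in(\alpha,\theta)$ and $t=v^{1/\alpha'}$. Then
\[
\P(\ell_{T_a}>v)\le\P(T_a\ge t)+\P(k_v\le t)\le\P(T_a\ge t)+e^{1-v\phi(1/t)} .
\]
By item (1) and (A1) this is integrable in $v$, so $\E[\ell_{T_a}]<\infty$. The quantity $L'$ is the expectation of $\ell_{T_a}\wedge\sum_{j<\sigma}n(W_j)$. It increases to $\E[\ell_{T_a}]$ as $R\to\infty$, because the chain is a.s.\ killed after finitely many steps. Thus \eqref{eq:final} gives
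\[
v_x(a)\sim\Gamma(1-\theta)\,m(\theta)\,\E[\ell_{T_a}]\,\Pb(x).
\]
Item (3) follows from the Tauberian and monotone density theorems. \qed

\begin{thebibliography}{99}
\bibitem{APT} G.~Ascione, E.~Pirozzi and B.~Toaldo. On the exit time from open sets of some semi-Markov processes. \emph{Ann. Appl. Probab.} 30, 2020.
\bibitem{AF} S.~Asmussen and S.~Foss. On exceedance times for some processes with dependent increments. \emph{J. Appl. Probab.} 51, 2014.
\bibitem{AKS} F.~Aurzada, T.~Kramm and M.~Savov. First passage times of L\'evy processes over a one-sided moving boundary. \emph{Markov Process. Related Fields} 21, 2015.
\bibitem{AS} F.~Aurzada and T.~Simon. Persistence probabilities and exponents. In \emph{L\'evy Matters V}, Lecture Notes in Math. 2149. Springer, 2015.
\bibitem{BBT} Q.~Berger, L.~B\'ethencourt and C.~Tardif. Persistence problems for additive functionals of one-dimensional Markov processes. arXiv:2304.09034.
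\bibitem{BK} J.~Bertoin and I.~Kortchemski. Self-similar scaling limits of Markov chains on the positive integers. \emph{Ann. Appl. Probab.} 26, 2016.
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1989.
\bibitem{CLP} C.~Constantinescu, R.~Loeffen and P.~Patie. First passage times over stochastic boundaries for subdiffusive processes. \emph{Trans. Amer. Math. Soc.} 375, 2022. arXiv:1904.03168.
\bibitem{Deny} J.~Deny. Sur l'\'equation de convolution $\mu=\mu\star\sigma$. \emph{S\'eminaire de th\'eorie du potentiel} 4, expos\'e 5, 1959--1960.
\bibitem{Goldie} C.~M. Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1, 1991.
\bibitem{Iks} A.~Iksanov. \emph{Renewal Theory for Perturbed Random Walks and Similar Processes}. Birkh\"auser, 2016.
\bibitem{Kesten} H.~Kesten. Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} 131, 1973.
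\bibitem{KSV} P.~Kim, R.~Song and Z.~Vondra\v{c}ek. On potential theory of Markov processes with jump kernels decaying at the boundary. arXiv:1910.10961.
\bibitem{Kor} D.~Korshunov. A look at perpetuities via asymptotically homogeneous in space Markov chains. arXiv:1603.08410.
\bibitem{Kuz} A.~Kuznetsov. On extrema of stable processes. \emph{Ann. Probab.} 39, 2011.
\bibitem{KK} A.~Kuznetsov and M.~Kwa\'snicki. Spectral analysis of stable processes on the positive half-line. \emph{Electron. J. Probab.} 23, 2018.
\bibitem{KP} A.~E. Kyprianou and J.~C. Pardo. \emph{Stable L\'evy Processes via Lamperti-Type Representations}. Cambridge University Press, 2022.
\bibitem{LPS} R.~Loeffen, P.~Patie and M.~Savov. Extinction time of non-Markovian self-similar processes, persistence, annihilation of jumps and the Fr\'echet distribution. \emph{J. Stat. Phys.} 175, 2019.
\bibitem{MS} M.~M. Meerschaert and H.-P. Scheffler. Limit theorems for continuous-time random walks with infinite mean waiting times. \emph{J. Appl. Probab.} 41, 2004.
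\bibitem{MPW} M.~Menshikov, S.~Popov and A.~Wade. \emph{Non-homogeneous Random Walks}. Cambridge University Press, 2017.
\bibitem{Pruitt} W.~E. Pruitt. The growth of random walks and L\'evy processes. \emph{Ann. Probab.} 9, 1981.
\bibitem{Rog} B.~A. Rogozin. The distribution of the first ladder moment and height and fluctuation of a random walk. \emph{Theory Probab. Appl.} 16, 1971.
\bibitem{Smith} W.~L. Smith. Regenerative stochastic processes. \emph{Proc. Roy. Soc. London Ser. A} 232, 1955.
\bibitem{VW} S.~R.~S. Varadhan and R.~J. Williams. Brownian motion in a wedge with oblique reflection. \emph{Comm. Pure Appl. Math.} 38, 1985.
\end{thebibliography}

\end{document}
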